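\documentclass{article}
\usepackage{amsmath,amssymb}
\begin{document}

\title{BUCKYBALLS OF QCD: EXACT MAGIC NUMBERS OF THE JUNCTION MODEL}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Closed cages of gluon junctions have been assigned the magic numbers 8, 24, 48 and 120, on the assumption that the most symmetric cages are the most stable. We minimize the proposed energy over all cages and all their shapes, for every coupling at which masses are positive. The energy above the bulk value is at least $12\gamma$, where $\gamma$ is the strain coupling, and this is attained exactly for 8, 12 and 24 junctions. The Archimedean cages with 48 and 120 junctions are not ground states. The excess energy of large cages grows at least logarithmically. For networks of arbitrary topology we obtain the sharp bound $(20-8\sqrt2)\gamma$.
\end{abstract}

\section{Introduction}

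Gauge invariance allows three color strings to end on a junction \cite{rv}, which may be the carrier of baryon number in high energy collisions \cite{kh}. Cs\"org\H{o}, Gyulassy and Kharzeev \cite{cgk1,cgk2} observed that junctions and anti-junctions can form closed quarkless networks, or J-balls. To a network of $V$ vertices joined by straight strings of lengths $\ell_e>0$ they assigned the energy
\begin{equation}\label{E}
E=\sum_e\Big(\frac a{\ell_e}+\kappa\ell_e\Big)+\gamma\sum_v\sum_{i<j}n_{v,i}\cdot n_{v,j},
\end{equation}
where $n_{v,1},n_{v,2},n_{v,3}$ are the unit vectors along the strings leaving $v$, and $a,\kappa,\gamma>0$. Taking symmetry as a guide to stability, they evaluated (\ref{E}) on the cube and three Archimedean solids, with $V=8,24,48,120$. The last two were expected to be the most stable \cite{cgk2}. The energy was not minimized over graphs or shapes.

In this study we carry out that minimization. We call vertices of both kinds junctions. A \emph{network} is a finite connected trivalent bipartite graph placed in $\mathbb R^3$. A \emph{cage} is a network whose graph has no multiple edges and can be drawn on a sphere. Its shape is arbitrary: it may be skew, non-convex or self-intersecting.

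Put $\mu=\sqrt{a\kappa}$. The flat honeycomb has energy $\varepsilon=3\mu-\frac32\gamma$ per junction, and we define the excess energy
\[
\Delta=E-\varepsilon V .
\]
At fixed $V$, ordering by $\Delta$ is ordering by mass. The excess also fixes the energy balance of any reaction that conserves $V$. We call \emph{magic} the values of $V$ at which it is smallest. The energy per junction selects no finite size, since its infimum $\varepsilon$ is approached only as $V\to\infty$.

For $\gamma>2\mu$ the energy of cages is unbounded below (Sec.~5). In the whole remaining range $0<\gamma\le2\mu$ we prove the following.

\begin{itemize}
\item[(A)] Every cage has $\Delta\ge12\gamma$. Equality holds exactly for the cube ($V=8$) and the hexagonal prism ($V=12$), both possibly sheared, and for the regular truncated octahedron ($V=24$), with all strings of length $\sqrt{a/\kappa}$.
\item[(B)] For $V=48$ and $V=120$ there are explicit cages lighter than every shape of the Archimedean graph.
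\item[(C)] Every cage has $\Delta\ge c_0\gamma\ln V$, with an absolute constant $c_0>0$.
\item[(D)] Every network has $\Delta\ge(20-8\sqrt2)\gamma$, and exactly one network attains this value. If no angle between strings is below $30^\circ$, then $\Delta\ge2\sqrt3\pi\gamma$.
\end{itemize}

\section{Fullerenes}

Several of these questions have molecular counterparts. Boron nitride cages are also bipartite. Electronic structure calculations single out the truncated octahedron B$_{12}$N$_{12}$, together with B$_{16}$N$_{16}$ and B$_{28}$N$_{28}$ \cite{bn}. They also favor less symmetric isomers of B$_{24}$N$_{24}$ over the Archimedean one \cite{wj}. The graph we use for $V=48$ is one of those isomers.

For classical bond and angle potentials, $C_{20}$ and $C_{60}$ have been proved to be local minima \cite{ms,fps}. From that work we take the idea of combining convexity with the angle sum of a skew face. A global result needs more, because the angle term in (\ref{E}) is not convex and faces can lower their strain by stretching.

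Logarithmic growth of fullerene energies was predicted by Tersoff from elasticity theory \cite{te}. Rigorous bounds are known for a sheet with a single defect \cite{ol,kmp}. In (C) the number, type and position of the defects are all free.

\section{Energy of QCD Buckyballs}

Measure lengths in units of $\sqrt{a/\kappa}$ and set
\[
w(\ell)=\ell+\frac1\ell-2\ge0,\quad W=\sum_ew(\ell_e),\quad F_v=\sum_in_{v,i},\quad s_v=\tfrac12|F_v|^2 .
\]
Since $s_v=\frac32+\sum_{i<j}n_{v,i}\cdot n_{v,j}$ and there are $3V/2$ strings,
\begin{equation}\label{D}
\Delta=\mu W+\gamma\sum_vs_v .
\end{equation}
For a given graph the minimum over shapes exists, because $w$ diverges at $0$ and at $\infty$.

We now distribute $\Delta$ over the faces. A regular bipartite graph of degree three has no bridge, so each face $f$ of a cage is a cycle of even length $n\ge4$. Let its sides be $\ell_it_i$, with $|t_i|=1$ and $\sum\ell_it_i=0$. Let $\phi_i\in[0,\pi]$ be the angle between $t_i$ and $t_{i+1}$. With $\omega_n=2\pi/n$ and $W_f=\sum_iw(\ell_i)$, define
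\begin{equation}\label{X}
X_f=\tfrac14W_f+n\cos\omega_n-\sum_i\cos\phi_i .
\end{equation}

\medskip\noindent\textbf{Face inequality.} \emph{$X_f\ge0$. Equality holds exactly for rhombi ($n=4$, collapsed ones included) and planar regular polygons ($n\ge6$) with unit sides.}
\medskip

\emph{Four sides.} Here $X_f=W_f/4-P\cdot R$, where $P=t_1+t_3$ and $R=t_2+t_4$. If $P\cdot R\le0$ the inequality is clear. Equality then requires unit sides, so that $R=-P$, and $P\cdot R=0$. Thus $P=R=0$, which describes a rhombus.

Suppose $P\cdot R>0$. Write $\ell_{1,3}=\alpha\pm\delta$ and $\ell_{2,4}=\beta\pm\eta$. The vector $Z=\ell_1t_1+\ell_3t_3$ has two orthogonal decompositions,
\[
Z=\alpha P+\delta(t_1-t_3),\qquad -Z=\beta R+\eta(t_2-t_4).
\]
Let $\chi<\pi/2$ be the angle between $Z$ and $P$, and $\psi<\pi/2$ that between $-Z$ and $R$. Put $A=\cos\chi\cos\psi$ and $B=\sin\chi\sin\psi<1$. The decompositions give
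\[
\alpha\beta|P||R|=|Z|^2A,\qquad |Z|^2B\le4|\delta\eta| .
\]
The angle between $P$ and $R$ is at least $\pi-\chi-\psi$, so its cosine is at most $B-A$. Hence
\[
0<\alpha\beta\,P\cdot R\le|Z|^2A(B-A)\le\tfrac14|Z|^2B^2<|\delta\eta| .
\]
On the other hand, with $x=\delta^2/\alpha^2$,
\[
w(\ell_1)+w(\ell_3)=2\alpha+\frac2{\alpha(1-x)}-4\ge\frac4{\sqrt{1-x}}-4\ge2x .
\]
The other pair of sides is treated alike. Therefore
\[
\frac{W_f}4\ge\frac12\Big(\frac{\delta^2}{\alpha^2}+\frac{\eta^2}{\beta^2}\Big)\ge\frac{|\delta\eta|}{\alpha\beta}>P\cdot R .
\]

\emph{Eight or more sides.} Fenchel's theorem for closed polygons states that $\sum\phi_i\ge2\pi$, with equality only for planar convex ones \cite{mi}. Define
\[
g_n(\phi)=\cos\omega_n-\cos\phi-(\phi-\omega_n)\sin\omega_n ,
\]
so that
\begin{equation}\label{Xg}
X_f=\tfrac14W_f+\sum_ig_n(\phi_i)+\Big(\sum_i\phi_i-2\pi\Big)\sin\omega_n .
\end{equation}
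For $n\ge6$ the function $g_n$ decreases to zero at $\omega_n$, increases up to $\pi-\omega_n$, and then decreases to
\[
g_n(\pi)=\big[\cot(\omega_n/2)+\omega_n-\pi\big]\sin\omega_n .
\]
The bracket increases with $n$, and equals $1+\sqrt2-3\pi/4>0$ at $n=8$. Also $g_6(5\pi/6)=(1+\sqrt3)/2-\sqrt3\pi/4>0$. Thus
\begin{equation}\label{g}
g_n\ge0\ \text{ on }[0,\pi]\ \text{ for }n\ge8,\qquad g_6\ge0\ \text{ on }[0,5\pi/6],
\end{equation}
with equality only at $\omega_n$. This settles $n\ge8$, and also hexagons with all $\phi_i\le5\pi/6$.

\emph{The remaining hexagons.} We show that $X_f>0$. If two of the $\phi_i$ exceed $5\pi/6$, then $\sum\cos\phi_i<4-\sqrt3<3$, which suffices. So let exactly one exceed $5\pi/6$, namely the angle between $t_6$ and $t_1$. Since $g_6(\pi)>-0.32$, Eq.~(\ref{Xg}) gives $X_f>0$ when $W_f\ge1.3$.

For smaller $W_f$ we use two relations valid for every hexagon. Expand $t_j=6^{-1/2}\sum_{k=0}^5\hat t_ke^{i\pi jk/3}$ and put $T=\sum t_j$. Parseval's identity gives
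\begin{equation}\label{H}
X_f=\tfrac14W_f-\tfrac1{12}|T|^2+H,\qquad H=|\hat t_2|^2+|\hat t_4|^2+\tfrac32|\hat t_3|^2 .
\end{equation}
With $L=\sum\ell_j$, closure gives $T=\sum(1-6\ell_j/L)t_j$. By the Cauchy--Schwarz inequality and $L+\sum\ell_j^{-1}=12+W_f$,
\begin{equation}\label{T}
|T|^2\le L\sum_j\frac{(1-6\ell_j/L)^2}{\ell_j}=L\sum_j\frac1{\ell_j}-36\le6W_f+\tfrac14W_f^2 .
\end{equation}
Now consider
\[
t_1-t_6-\tfrac12(t_2-t_5)=\tfrac12(t_1-t_2+t_3-t_4+t_5-t_6)+\tfrac12(t_1-t_3+t_4-t_6).
\]
The left side has length above $2\sin75^\circ-1>0.93$. On the right, the first term contains only the mode $k=3$ and the second only $k=2,4$. Their sum has length at most
\[
\sqrt{3/2}\,|\hat t_3|+\big(|\hat t_2|^2+|\hat t_4|^2\big)^{1/2}\le\sqrt{2H}.
\]
So $H>0.43$. For $W_f<1.3$ we get $X_f>0.43-W_f/4-W_f^2/48>0$. This completes the proof of the face inequality.

\medskip
Each string lies on two faces, and each pair of strings at a junction lies on one. Hence $\sum_fW_f=2W$ and $\sum_vs_v=\sum_f\sum_i(\frac12-\cos\phi_i)$. Let $N_n$ be the number of $n$-gons. Euler's formula reads $\sum(6-n)N_n=12$, and (\ref{D}) becomes
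\begin{equation}\label{sum}
\frac\Delta\gamma=12+\sum_{n\ge8}d_nN_n+\sum_fX_f+\Big(\frac\mu\gamma-\frac12\Big)W ,
\end{equation}
where $d_n=n(\frac32-\cos\omega_n)-6$. We have $d_4=d_6=0$, $d_8=6-4\sqrt2\approx0.343$, $d_{10}\approx0.910$, $d_{12}\approx1.608$, and $d_n\ge n/2-6$. In particular $d_n\ge n/24$ for even $n\ge8$.

For $\gamma\le2\mu$ every term in (\ref{sum}) is non-negative. Therefore $\Delta\ge12\gamma$.

\section{Magic numbers of QCD fullerenes}

Suppose $\Delta=12\gamma$. By (\ref{sum}), the cage consists of six unit rhombi and some number of regular unit hexagons. Set $m=0$ for a rhombus and $m=1$ for a hexagon.

Let $e$ be the unit vector along a string from $u$ to $v$, and choose a face containing that string. The other strings of this face leave $u$ and $v$ in directions $b_u$ and $b_v$ related by
\begin{equation}\label{move}
b_v=b_u+me .
\end{equation}
Now go around a rhombus with sides $t_1,t_2,-t_1,-t_2$, bordered by faces with labels $m_1,\dots,m_4$. The direction of the outgoing third string changes at each step according to (\ref{move}), and must return to its initial value. Thus
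\begin{equation}\label{round}
(m_1-m_3)t_1+(m_2-m_4)t_2=0 .
\end{equation}

Call the number of rhombi at a junction its \emph{type}. Let $k\ge1$ be the largest type in the cage, and let $u$ have type $k$. We claim that all neighbors of $u$ have type $k$.

\emph{$k=3$.} Let $n_i$ point from $u$ to its neighbor $v_i$, and let $m_i'$ label the face at $v_i$ that does not contain the string $uv_i$. Equation (\ref{round}) for the rhombus spanned by $n_i,n_j$ gives $m_i'n_j=m_j'n_i$. If some $m_i'=1$, then all are, and $n_1=n_2=n_3$. But the hexagon at $v_1$ has its corner spanned by $n_2$ and $n_3$, which must form $120^\circ$. So all $m_i'=0$.

\emph{$k=2$.} The two rhombi at $u$ share a string $uv$, so $v$ has type 2. The third faces at $u$ and $v$ are hexagons, and they border opposite sides of each rhombus. By (\ref{round}), the side opposite to $uv$ borders a rhombus, as $uv$ does. So the other two neighbors of $u$ have type 2.

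\emph{$k=1$.} The two neighbors on the rhombus have type 1. The third neighbor $v$ is reached along a string between two hexagons, and (\ref{move}) gives $F_v=F_u$. If $v$ had type 0, its three $120^\circ$ angles would give $F_u=F_v=0$. Write the directions at $u$ as $e,b,b'$, with $e,b$ spanning the rhombus. At the other end of $e$, the directions would be $-e$, $b$ and $b'+e=-b$. The third face there would have a straight angle, so it would be a second rhombus. This contradicts $k=1$.

By connectedness all junctions have type $k$. Six rhombi have 24 corners, so
\begin{equation}
V=24/k=24,\ 12,\ 8 .
\end{equation}

The vertex patterns are $(4,6,6)$, $(4,4,6)$ and $(4,4,4)$, those of the truncated octahedron, the hexagonal prism and the cube. The pattern determines the graph. To see this, give each face the shape it has when the corresponding solid is projected onto its circumsphere. The result is a closed simply connected surface of constant curvature, hence a round sphere, and its tiling is fixed by one vertex.

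It remains to find the shapes. For $V=8$, all $X_f$ vanish exactly for the parallelepipeds spanned by three unit vectors. For $V=12$, they vanish exactly for a regular hexagon joined to its translate by a unit vector.

For $V=24$ we have $|F_v|^2=1+2\cos\theta_v$, where $\theta_v$ is the rhombus angle at $v$. This angle is preserved along a string between two hexagons, and is replaced by $\pi-\theta_v$ along a side of a rhombus. A circuit of a hexagon makes three such replacements, so $\theta_v=\pi/2$. Equation (\ref{move}) then fixes the whole cage as the regular solid. This proves (A).

\section{Femto-tubes and the numbers 48 and 120}

By (\ref{sum}), the regular shapes are optimal for the two large Archimedean graphs. Their excess energies are
\begin{equation}\label{arch}
(12+6d_8)\gamma\approx14.059\,\gamma,\qquad(12+12d_{10})\gamma\approx22.918\,\gamma .
\end{equation}
We construct capped tubes with unit strings that do better.

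Take two vertical mirror planes $M_0,M_1$ bounding a wedge of angle $\pi/n$, and let $c=\cos(\pi/n)$. Place a rising chain $x_1,\dots,x_k$ of unit steps in the wedge. Put $x_j$ at distance $\frac12$ from $M_{j\bmod2}$ and at distance $\frac12+y_j$ from the other mirror, with $y_1=y_k=0$. Join $x_j$ to its image in $M_{j\bmod 2}$. Join $x_1$ and $x_k$ to their images in the other mirror as well.

Repeated reflection produces a cage with $V=2nk$ and $W=0$. It has two $2n$-gons, $2n$ quadrilaterals, and hexagons elsewhere.

The inward normals of the mirrors have scalar product $-c$. The step $t_j=x_{j+1}-x_j$ changes the distances to $M_{j\bmod2}$ and to the other mirror by $y_{j+1}$ and $-y_j$. Inverting the Gram matrix of the normals, we find for the vertical component $z_j>0$ of $t_j$, and for consecutive steps,
\begin{align*}
z_j^2&=1-\frac{y_j^2+y_{j+1}^2-2cy_jy_{j+1}}{1-c^2},\\
t_{j-1}\cdot t_j&=z_{j-1}z_j+\frac{cy_j(y_{j-1}+y_{j+1})-y_j^2-y_{j-1}y_{j+1}}{1-c^2}.
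\end{align*}
The strains are
\[
s_1=\tfrac32-c-y_2,\qquad s_j=\tfrac32-t_{j-1}\cdot t_j-y_{j-1}-y_{j+1}\quad(1<j<k),
\]
and $s_k=\frac32-c-y_{k-1}$. Where three consecutive $y$'s equal $\frac12$, the strain is $s_*=\frac12\tan^2(\pi/2n)$.

Choose $n=4$ and $y=(0,\frac25,\frac12,\dots,\frac12,\frac25,0)$. Then
\[
z_1^2=\tfrac{17}{25},\qquad z_2^2=\tfrac9{50}+\tfrac{2\sqrt2}5,\qquad z_3^2=\tfrac1{\sqrt2},
\]
and to five decimals
\[
s_1=0.39289,\quad s_2=0.32507,\quad s_3=0.13746,\quad s_*=0.08579 .
\]
For $k\ge6$ we have $\Delta/\gamma=16(s_1+s_2+s_3)+8(k-6)s_*$. Taking $k=6$ and $k=15$ gives
\begin{equation}
\Delta<13.69\,\gamma\quad(V=48),\qquad\Delta<19.87\,\gamma\quad(V=120).
\end{equation}
Comparison with (\ref{arch}) proves (B).

For general $n$, let $y_j$ climb from 0 to $\frac12$ at each end in steps of at most $\frac12\sin(\pi/n)$, and stay at $\frac12$ in between. Then $z_j^2\ge\frac14$, so the tube exists. Letting $k\to\infty$ and then $n\to\infty$ gives $E/V\to\varepsilon$. For $\gamma>2\mu$ we have $\varepsilon<0$, so $E$ is unbounded below.

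\section{Large cages}

We now prove (C) by showing that the non-hexagonal faces cost energy on most length scales. Put $D=\Delta/\gamma\ge12$. The letter $C$ denotes absolute constants.

\emph{The dual surface.} Assign to each junction an equilateral triangle of side $\sqrt3$, and glue the triangles of neighboring junctions. This gives a sphere $\Sigma$ on which neighboring centers are a unit step apart. An $n$-gonal face becomes a point of total angle $n\pi/3$.

Let $S$ be the non-empty set of such points with $n\ne6$. The surface is flat outside $S$, and the curvature at each point of $S$ is a multiple of $2\pi/3$. From (\ref{sum}), $d_n\ge n/24$ and $N_4=6+\sum_{n\ge8}(n/2-3)N_n$, the total angles at $S$ add up to $\Theta\le CD$.

Let $r(p)$ be the distance from $p$ to $S$, and $\rho$ its maximum. For $r(p)>30$, let $q(p)$ be the sum of $X_f$, $w(\ell_e)$ and $s_v$ over all faces, strings and junctions whose dual cells come within distance 10 of $p$. This neighborhood is flat. The sum therefore has boundedly many terms, and each term is counted on a bounded area. By (\ref{D}) and (\ref{sum}), $\int_{r>30}q\le CD$.

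\emph{A smooth interpolation.} In flat coordinates around triangle $v$, let $Y_v$ be the affine map that sends its center to the position of junction $v$, and its three outward unit normals to $n_{v,i}-F_v/3$. Since $|n_{v,1}+n_{v,2}|=|F_v-n_{v,3}|$, and likewise for the other pairs, $Y_v$ is an isometry up to $O(|F_v|)$.

On a hexagon, $t_{i-1}-t_i+t_{i+1}$ contains no modes $k=1,5$. By (\ref{H}) and (\ref{T}), its square is at most $C(X_f+W_f)$ when $W_f\le1$. Thus, where $q\le1$, Eq.~(\ref{move}) holds with $m=1$ up to $O(\sqrt q)$. The normals of adjacent flat triangles obey it exactly. So the affine maps of neighboring triangles differ by $O(\sqrt q)$ in value and in derivative.

Average the $Y_v$ with a fixed smooth partition of unity of the plane. Choose it invariant under the symmetries of the triangular tiling, with each member supported within distance 2 of its center. This defines a smooth map $Y:\{r>30\}\to\mathbb R^3$. There is an absolute $q_0>0$ such that, wherever $q\le q_0$,
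\begin{equation}\label{Y}
|\nabla^2Y|^2\le Cq\quad\text{and}\quad dY\text{ changes lengths by at most }1\% .
\end{equation}

\emph{Level curves.} We use the method of parallel curves \cite{fi}. The Voronoi diagram of $S$ consists of finitely many straight segments. So, for all but finitely many $r<\rho$, the level set $L_r$ is a finite union of disjoint simple closed curves. Each is made of circular arcs of radius $r$, joined at re-entrant corners where the tangent turns back by angles $\beta_j\in(0,\pi)$.

Write the length of $L_r$ as $r\alpha(r)$. Then $\alpha(r)$ is the total angle of those rays from $S$ that are still shortest paths at distance $r$. It is non-increasing and at most $\Theta$. As $r$ grows, each corner removes length at the rate $2\tan(\beta_j/2)$. Hence $(r\alpha)'=\alpha-\sum2\tan(\beta_j/2)$, and
\[
\int_0^\rho\sum_j\beta_j\,\frac{dr}r\le-\int_0^\rho\alpha'\,dr\le\Theta .
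\]

Call $r\in(30,\rho)$ \emph{good} if $L_r$ has the above form, $\sum\beta_j<\frac12$, and $q\le q_0$ on $L_r$. The other radii have measure at most $CD$ with respect to $dr/r$. For the corner condition this follows from the last inequality. For the condition on $q$, note that $q>q_0$ requires a nearby term larger than $q_0/C$. There are at most $CD$ such terms, and each affects a bounded interval of radii.

Fix a good $r$. Let $\tau$ be the total turning of a component of $L_r$, that is, its arc angles minus its corner angles. By the Gauss--Bonnet theorem for a disc bounded by that component, $\tau$ is a multiple of $2\pi/3$. Also $\tau>-\frac12$. The region $U$ within distance $r$ of $S$ contains all the curvature, so
\[
4\pi+\sum\tau=2\pi\chi(U)\le2\pi\times(\text{number of components of }L_r),
\]
where $\chi(U)$ is the Euler characteristic. Some component $\Gamma$ therefore has $\tau\in\{0,2\pi/3,4\pi/3\}$. Its length is at most $(\tau+\frac12)r<5r$.

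\emph{The cost of one curve.} We claim that $\int_\Gamma|\nabla^2Y|\ge\frac14$. Let $\xi$ be the parallel transport of the initial unit tangent along $\Gamma$. If the claim failed, $dY(\xi)$ would stay within $\frac14$ of its initial value $z$, where $|z|\ge0.99$.

If $\tau\ne0$, then $\xi$ returns rotated by $120^\circ$. So $dY(\xi)$ changes by at least $0.99\sqrt3$, a contradiction. If $\tau=0$, the arc angles and the corner angles each total less than $\frac12$, so the tangent stays within an angle $\frac12$ of $\xi$. The velocity of $Y(\Gamma)$ then stays within $0.76$ of $z$ and has a positive component along $z$. This is impossible for a closed curve.

By the Cauchy--Schwarz inequality, $\int_{L_r}|\nabla^2Y|^2\ge1/(80r)$ for every good $r$. Integrating over good $r$ and using (\ref{Y}), we find that the good radii also have $dr/r$ measure at most $CD$. Thus $\rho\le30e^{CD}$. Finally, the area of $\Sigma$ is
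\[
\frac{3\sqrt3}4V=\int_0^\rho r\alpha\,dr\le\tfrac12\Theta\rho^2 .
\]
Hence $\ln V\le CD$, which proves (C).

\section{J-ribbons and general networks}

The face inequality also applies to the CP odd M\"obius ribbons of Ref.~\cite{cgk1}. Their $V/2$ quadrilaterals and single rim of length $V$ form a map on the projective plane, so (\ref{sum}) holds with 6 in place of 12. For any number of twists,
\[
\Delta\ge(6+d_V)\gamma>\tfrac12\gamma V .
\]

For (D) we use no faces, and we allow multiple edges, as in the two-junction baryonium. The argument counts maxima of height functions, following Milnor \cite{mi} and its extensions to graphs \cite{ni,gy}. It holds for all positive couplings.

Let $\theta_1\le\theta_2\le\theta_3$ be the angles between the strings at $v$. The directions $u$ with $u\cdot n_{v,i}\le0$ for all $i$ form a spherical triangle $C_v$ with angles $\pi-\theta_i$. Its area is
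\[
K_v=2\pi-\theta_1-\theta_2-\theta_3 ,
\]
and by continuity this also holds in degenerate cases. Let $G_v\subset C_v$ be the closed set of directions in which $v$ is a highest point of the entire network. The sets $G_v$ cover the sphere, so
\begin{equation}\label{K}
\sum_vK_v\ge4\pi .
\end{equation}

Call $v$ \emph{wide} if $\theta_1\ge\pi/6$, and \emph{narrow} otherwise. At a wide junction, adding the three inequalities $g_6(\pi-\theta_i)\ge0$ gives
\begin{equation}\label{wide}
s_v\ge\tfrac{\sqrt3}2K_v .
\end{equation}
If all junctions are wide, (\ref{K}) yields $\Delta\ge2\sqrt3\pi\gamma\approx10.88\,\gamma$.

At a narrow junction take $n=8$ or $9$. Then $\cos\theta_1\ge1-\theta_1^2/2\ge1-\theta_1\sin\omega_n$. Adding $g_n(\pi-\theta_i)\ge0$ for $i=2,3$, we obtain
\begin{equation}\label{narrow}
s_v\ge K_v\sin\omega_n+h_n,\qquad h_n=\tfrac52-2\cos\omega_n-2\omega_n\sin\omega_n .
\end{equation}
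Here $h_8\approx-0.025$ and $h_9\approx0.070$. If there are $j$ narrow junctions, (\ref{K})--(\ref{narrow}) give $\sum s_v\ge4\pi\sin\omega_n+jh_n$ for both values of $n$. Consequently
\begin{align*}
j\le8:&\quad\Delta/\gamma\ge4\pi\sin\omega_8+8h_8=20-8\sqrt2\approx8.686,\\
j\ge9:&\quad\Delta/\gamma\ge4\pi\sin\omega_9+9h_9=\tfrac{45}2-18\cos40^\circ\approx8.711 .
\end{align*}
The smaller value is attained by the regular unit octagon with alternate sides doubled, where every $s_v=\frac52-\sqrt2$.

Conversely, equality requires $W=0$, exactly eight narrow junctions with angles $(0,\frac{3\pi}4,\frac{3\pi}4)$, and $F_v=0$ at all others. It also requires equality in (\ref{K}). So each $G_v$ has the same area as $C_v$, and different $G_v$ overlap in zero area.

At a narrow junction this forces $G_v=C_v$, so the whole network lies in the planar wedge spanned by the strings there. Its convex hull is then an octagon with the narrow junctions as corners, and their strings run along its sides. A junction with $F_v=0$ cannot lie on a side, so these strings end at adjacent corners. By connectedness there are no other junctions. This proves (D).

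\section{Estimates and observables}

The ground state masses of cages at the magic numbers are
\begin{equation}
M_8=24\mu,\qquad M_{12}=36\mu-6\gamma,\qquad M_{24}=72\mu-24\gamma .
\end{equation}
The parameters of Ref.~\cite{cgk2} give $\mu\approx0.79$ GeV. That paper counts $\frac32\mu$ of string energy per junction and finds $\gamma<\mu$. The minimum of $a/\ell+\kappa\ell$ is $2\mu$ per string, or $3\mu$ per junction, which doubles the allowed range. Our results cover both ranges.

By (D), splitting a magic cage into closed networks with the same total $V$ costs at least $(28-16\sqrt2)\gamma\approx5.37\,\gamma$. Decays by string breaking or junction annihilation are not excluded. The truncated octahedron is the only rigid magic cage, while the cube and the prism have three and two exact shear modes.

The Archimedean states at $V=48$ and $120$ can release at least $0.37\,\gamma$ and $3.05\,\gamma$ by rearranging into tubes. In the convention of Ref.~\cite{cgk1}, the strain per junction improves from $-1.207$ to $-1.215$ and from $-1.309$ to $-1.334$.

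Within this model, searches for baryon--antibaryon clusters should therefore target $B+\overline B=8,12,24$. The preference may be modest, since the octagonal prism ($V=16$) lies only $d_8\gamma\approx0.34\,\gamma$ higher in $\Delta$.

\section{Summary and outlook}

The cages of least excess energy in the junction model have 8, 12 and 24 junctions, at every admissible coupling. The result assumes nothing about symmetry or shape. It confirms two of the four proposed magic structures, adds the hexagonal prism, and shows that the other two are not ground states. The excess diverges for large cages, and it has a sharp positive lower bound over networks of all topologies.

These statements concern the classical energy (\ref{E}), whose strain term has not been derived from QCD. We have not found the ground state at every $V$, so higher local dips in the excess remain possible. We also do not know whether a non-planar network without multiple edges can fall below $12\gamma$. If its angles are at least $30^\circ$, (D) limits the gain to less than ten percent.

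\end{document}
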